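\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\eps}{\varepsilon}

\title{\large\bf Poincar\'e inequalities on Carnot groups:\\
sharp exponential rate and dimension-free bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the constant in the $L^p$-Poincar\'e inequality on a ball $B_r$ of an
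arbitrary sub-Riemannian or sub-Finsler Carnot group, the energy being measured on
$B_{\alpha r}$. If $n$ and $Q$ are the topological and homogeneous dimensions, then
for $\alpha>1$ the constant is at most $\max(1,2^{Q-n}\alpha^{-Q})$, up to an explicit
sub-exponential factor, and this rate is attained in every step. For $\alpha=1$
(Jerison's inequality) we obtain the rate $2^Q$ in general, and the sharp rate
$2^{Q-n}$ in step two. The value $\alpha=2$ is critical: one constant works for all
Carnot groups if $\alpha>2$, and none does if $\alpha<2$. At $\alpha=2$ the constant
depends only on the step, and improves with the rank. The proofs use neither optimal
transport along geodesics nor the Measure Contraction Property, which may fail in
this generality.
\end{abstract}

\section{Introduction}

A basic problem in geometric analysis is to control the constant in the Poincar\'e
inequality by as few geometric parameters as possible. In sub-Riemannian geometry,
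the model spaces for this problem are the Carnot groups. Let $G$ be such a group, of
step $s$, rank $n_1$, topological dimension $n$, corank $k=n-n_1$ and homogeneous
dimension $Q$. Equip it with its Haar measure $\mm$, and with the
Carnot--Carath\'eodory distance induced by a norm on the first layer. Given
$p\in[1,\infty)$ and $\alpha\ge1$, let $C_p(G,\alpha)$ be the least constant so that
\begin{equation}\label{eq:PI}
\inf_{c\in\R}\int_{B_r}|f-c|^p\,\mm\;\le\;C_p(G,\alpha)^p\;r^p\int_{B_{\alpha r}}|\nabla f|^p\,\mm
\end{equation}
for all concentric open balls $B_r\subset B_{\alpha r}$ and all locally Lipschitz
$f:B_{\alpha r}\to\R$. Here $|\nabla f|$ is the local Lipschitz constant. When
$\alpha=1$ the inequality is called tight. Two classical results are:
\begin{itemize}
\item The Payne--Weinberger theorem \cite{PW}, which gives $C_2(\R^n,1)\le2/\pi$ for
Euclidean space of any dimension. Its counterpart under non-negative Ricci curvature
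is due to Li--Yau \cite{LY} and Zhong--Yang \cite{ZY}.
\item Jerison's theorem \cite{Jerison}, which gives $C_p(G,1)<\infty$. A translation
argument of Varopoulos \cite{Varopoulos,SC} gives the explicit bound
$C_p(G,2)^p\le2^{p+Q}$.
\end{itemize}

The Curvature-Dimension condition, which accounts for the first result, already fails
on the Heisenberg group $\He^d$. Juillet \cite{Juillet} showed this, and also that
$\He^d$ has the weaker Measure Contraction Property $\MCP(0,2d+3)$. Han and Milman
\cite{HM} found the best Poincar\'e constant on essentially non-branching $\MCP(K,N)$
spaces, and deduced that
\begin{equation}\label{eq:HM}
C_2(\He^d,2)^{-2}\ge\frac{(2d+3)^2}{16}\cdot\frac1{2^{2d+2}} .
\end{equation}
They also pointed out the lack of explicit constants in the tight inequality. Milman
\cite{Milman} then combined $\MCP$ with the interpolation inequalities of
\cite{BKS,BR} to get the first dimension-free bounds. He showed that
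$C_2(G,2)^{-2}\ge\pi^2/4^{k+1}$ for ideal generalized H-type groups and for groups of
corank one, and more generally he lost only a factor $2^{N-n}$ on ideal groups
satisfying $\MCP(0,N)$.

These results leave open whether the exponential factors are really there, and what
happens on a general Carnot group. The second question is beyond the reach of the
method, since $\MCP$ fails on the Engel group and on other groups of higher step
\cite{BorzaRizzi}, as well as for some norms on $\He^1$ \cite{BorzaTashiro}.

\medskip

In this work we address both questions for balls. We assume throughout that $s\ge2$.

\begin{theorem}\label{thm:main}
Let $G$ be a Carnot group with an arbitrary norm on its first layer, and let
$p\in[1,\infty)$.
\begin{enumerate}
\item For all $\alpha\in(1,2]$,
\[
C_p(G,\alpha)\le\frac{(8Q)^{4s}}{(\alpha-1)^{s-1}}\;
\max\Big(1,\frac{2^{Q-n}}{\alpha^Q}\Big)^{1/p}.
\]
\item The tight inequality holds with $C_p(G,1)\le(8Q)^{4s}\,2^{Q/p}$.
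\item If $s=2$, then moreover $C_p(G,1)\le2p\,(8Q)^9\,2^{(Q-n)/p}$.
\item For all $\alpha>2$, $C_p(G,\alpha)$ is bounded by a constant depending only on
$p$ and $\alpha$.
\end{enumerate}
\end{theorem}

As $Q\ge s(s+1)/2$, the prefactors above are $e^{O(\sqrt Q\log Q)}$ for fixed $p$ and
$\alpha$, uniformly over all Carnot groups. For a fixed step they are polynomial in
$Q$. The exponential terms are optimal:

\begin{theorem}\label{thm:sharp}
For every $s\ge2$ there are sub-Riemannian Carnot groups $G_{s,l}$, $l\ge1$, of step
$s$, with $n=sl+1$ and $Q=\frac{s(s+1)}2l+1$, so that for all $p\in[1,\infty)$ and
$\alpha\ge1$,
\[
C_p(G_{s,l},\alpha)^p\ge e^{-o(Q)}\max\Big(1,\frac{2^{Q-n}}{\alpha^Q}\Big)
\qquad\text{as }l\to\infty .
\]
\end{theorem}

Thus the rates in parts (1) and (3) are attained. In particular, the tight constant
can be exponentially large in the corank already in step two. For the groups
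$G_{s,l}$ we have $(Q-n)/Q\to\frac{s-1}{s+1}$ as $l\to\infty$. Taking $s$ large, we
see that the base $2$ in part (2) cannot be lowered, and that
\[
\sup_GC_p(G,\alpha)\quad\text{is finite if }\alpha>2\text{ and infinite if }\alpha<2 .
\]
Below the threshold $\alpha=2$, a bound on either the step or the corank restores a
dimension-free estimate, which then even improves with the rank.

\begin{corollary}\label{cor:free}
For every Carnot group $G$ and $p\in[1,\infty)$:
\begin{enumerate}
\item If $\alpha>2^{1-1/s}$, and in particular if $\alpha=2$, then
$C_p(G,\alpha)\le C(p,s,\alpha)/n_1$.
\item If $\alpha>1$, then $C_p(G,\alpha)\le C(p,k,\alpha)/n_1$.
\end{enumerate}
\end{corollary}

For instance, there is an absolute constant $c>0$ so that on every Carnot group of
step two,
\[
\int_{B_r}f\,\mm=0\quad\Rightarrow\quad
c\,\frac{n_1^2}{r^2}\int_{B_r}f^2\,\mm\le\int_{B_{2r}}|\nabla f|^2\,\mm .
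\]
Up to the value of $c$, the factor $2^{-(2d+2)}$ in \eqref{eq:HM} and the factor
$4^{-k}$ in Milman's estimate for balls can therefore be deleted. On $\He^d$ the
resulting order $d^2/r^2$ is the correct one (Lemma \ref{lem:lower}), and $B_{2r}$ may
be replaced by $B_{\alpha r}$ for any fixed $\alpha>1$.

The idea of the proof is to abandon geodesics. We join $x$ to $y$ by the curve
$t\mapsto\delta_{1-t}(x)\delta_t(y)$, where $\delta_t$ are the dilations. Balls centred
at the identity are convex with respect to these curves, and a triangular transport
along them compresses the measure by at most $2^{Q-n}$. The curves are not horizontal,
and typically have infinite length, so $|\nabla f|$ does not control $f$ along them.
Our main tool shows that a family of such curves can nevertheless be used in place of
horizontal ones, at a cost which is sub-exponential in $Q$ and independent of the
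structure constants of $G$.

\bigskip
Section \ref{sec:prelim} fixes notation. The comparison principle just described is
proved in Section \ref{sec:compare}, and interpolation by dilations is studied in
Section \ref{sec:interp}. Section \ref{sec:model} contains the lower bounds, including
Theorem \ref{thm:sharp}. Theorem \ref{thm:main} and Corollary \ref{cor:free} are proved
in Section \ref{sec:proof}. Section \ref{sec:conclude} compares our results with
earlier ones and lists what remains open.

\section{Preliminaries on Carnot Groups}\label{sec:prelim}

\subsection{The group and its distance}

We refer to \cite{LeDonne} for background. A Carnot group is a connected, simply
connected Lie group whose Lie algebra splits as $\g=V_1\oplus\dots\oplus V_s$, with
$[V_1,V_j]=V_{j+1}$ and $V_s\ne0=V_{s+1}$. We set $n_1=\dim V_1$, $n=\dim\g$ and
$Q=\sum_jj\dim V_j$. Choose a basis of $\g$ adapted to the layers, the $i$-th vector
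lying in $V_{w_i}$ with $w_1\le\dots\le w_n$. In the corresponding exponential
coordinates,
\begin{equation}\label{eq:law}
(xy)_i=x_i+y_i+P_i(x,y),
\end{equation}
where the polynomial $P_i$ involves only coordinates of weight less than $w_i$. The
Lebesgue measure $\mm$ is both left and right invariant. For $t\in\R$, the dilation
$\delta_t(x)=(t^{w_i}x_i)_i$ is an endomorphism of $G$.

For a curve $z$ which is Lipschitz in coordinates, we denote by $Dz=z^{-1}\dot z\in\g$
its velocity. The Leibniz rule reads
\begin{equation}\label{eq:leibniz}
D(zw)=\Ad(w^{-1})Dz+Dw .
\end{equation}
Fix a norm $\|\cdot\|$ on $V_1$. A curve is horizontal if $Dz\in V_1$ a.e., in which
case its length is $\int\|Dz\|$. The resulting distance $\dd$ is left invariant, proper
and geodesic. Write $|x|=\dd(e,x)$, so that $|x^{-1}|=|x|$, $|xy|\le|x|+|y|$ and
$|\delta_tx|=|t||x|$ for all $t\in\R$. Let $B_r(x)$ be the open ball and $B_r=B_r(e)$.
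Then $\mm(B_r(x))=r^Q\mm(B_1)$, and spheres are null sets. We will often use
Bernoulli's inequality in the form
\begin{equation}\label{eq:half}
\Big(1-\frac1{2Q}\Big)^Q\ge\frac12 .
\end{equation}

\subsection{The Poincar\'e constant}

By translation and scaling, it is enough to consider \eqref{eq:PI} on $B_1$. By
truncation and Fatou's lemma, we may also assume that $f$ is bounded. Clearly
$C_p(G,\alpha)$ is non-increasing in $\alpha$.

Let $f$ be locally Lipschitz on an open set $U$, and let $A$ be a Borel set with
$B_\rho(x)\subset U$ for all $x\in A$. If $\gamma:[0,1]\to B_\rho$ is a geodesic from
$e$ to $u\in B_\rho$, then $|f(xu)-f(x)|\le\rho\int_0^1|\nabla f|(x\gamma_t)\,dt$. By
right invariance of $\mm$ we get the standard translation estimate
\begin{equation}\label{eq:translate}
\|f(\,\cdot\,u)-f\|_{L^p(A)}\le\rho\,\|\nabla f\|_{L^p(U)}\qquad\forall u\in B_\rho .
\end{equation}

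\section{Horizontal Comparison Principle}\label{sec:compare}

We measure non-horizontal velocities using a family of norms which is canonically
attached to $(G,\dd)$. For $r\ge0$, set
\[
\mathcal E_r:=\{\Ad(y)X:\ |y|\le r,\ X\in V_1,\ \|X\|\le1\},\qquad
\K_r:=\operatorname{conv}\mathcal E_r .
\]
These sets are compact, symmetric and increasing in $r$. If $r>0$, a linear functional
vanishing on $\mathcal E_r$ vanishes by polynomiality on the span of $\Ad(G)V_1$. This
span is an ideal containing $V_1$, and hence equals $\g$. So $\K_r$ is the unit ball of
a norm $\|\cdot\|_r$ on $\g$.

\begin{lemma}\label{lem:K}
For all $g\in G$ and $0<r\le R$,
\[
\Ad(g)\K_r\subset\K_{r+|g|},\qquad\K_R\subset(2R/r)^{s-1}\K_r .
\]
\end{lemma}

\begin{proof}
The first inclusion is the triangle inequality. For the second, let $|y|\le R$ and
$X\in V_1$ with $\|X\|\le1$. The $V_j$-component of $P(t)=\Ad(\delta_ty)X$ is
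homogeneous of degree $j-1$ in $t$, so $P$ is a polynomial of degree at most $s-1$.
Also $P(t)\in\K_r$ for $|t|\le r/R$. By Chebyshev's inequality \cite{BE}, a real
polynomial of degree at most $d$ which is bounded by $1$ on $[-1,1]$ is bounded by
$(2t)^d$ at any $t\ge1$. Applying this to $\phi\circ P$, for every functional $\phi$
bounded by $1$ on $\K_r$, gives $\|P(1)\|_r\le(2R/r)^{s-1}$.
\end{proof}

Next comes a ball-box estimate whose constants do not see the structure of $G$. The
use of a basis of maximal determinant goes back to Nagel, Stein and Wainger \cite{NSW}.

\begin{lemma}\label{lem:box}
Let $r>0$, and let $z:[0,1]\to G$ be Lipschitz in coordinates. Then
\[
\int_0^1\|Dz\|_r\,dt<\frac{r}{4n(32n)^{s-1}}\quad\Rightarrow\quad\dd(z_0,z_1)\le3nr .
\]
\end{lemma}

\begin{proof}
We may assume that $z_0=e$. Choose $\xi_1,\dots,\xi_n\in\mathcal E_r$ maximizing
$|\det(\xi_1,\dots,\xi_n)|$, and let $|\cdot|_\infty$ be the maximum norm in this
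basis. Cramer's rule gives $|\xi|_\infty\le\|\xi\|_r$. Define
\[
\Phi(\tau):=\exp(\tau_1\xi_1)\cdots\exp(\tau_n\xi_n),\qquad\tau\in[-r,r]^n .
\]
If $\xi_j=\Ad(y_j)X_j$, then $\exp(\tau_j\xi_j)=y_j\exp(\tau_jX_j)y_j^{-1}$ has norm at
most $3r$. Hence $|\Phi(\tau)|\le3nr$, and it suffices to show that $z_1$ lies in the
image of $\Phi$.

By \eqref{eq:leibniz}, $\Phi^{-1}\partial_i\Phi=\Ad(h_i(\tau)^{-1})\xi_i=:M_i(\tau)$,
where $h_i(\tau)$ is the product of the last $n-i$ factors. Since $|h_i(\tau)|\le3nr$,
Lemma \ref{lem:K} gives $|M_i(\tau)|_\infty\le(8n)^{s-1}$. For fixed $\tau$, the map
$t\mapsto M_i(t\tau)$ is a polynomial of degree at most $s-1$, because any product of
$s$ operators $\operatorname{ad}\xi$ vanishes. Markov's inequality \cite{BE} bounds its
derivative on $[-1,1]$ by $s^2(8n)^{s-1}\le(32n)^{s-1}$. Put
$\theta=\frac1{2n}(32n)^{1-s}$. As $M_i(0)=\xi_i$, we obtain
\[
|M_i(\tau)-\xi_i|_\infty\le\frac1{2n}\qquad\forall\tau\in[-\theta r,\theta r]^n .
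\]
On this cube, the matrix $M(\tau)$ with columns $M_i(\tau)$ is therefore invertible,
and its inverse has operator norm at most $2$ with respect to $|\cdot|_\infty$.

Now solve $\dot\tau=M(\tau)^{-1}Dz$ with $\tau(0)=0$. By assumption
$2\int_0^1|Dz|_\infty<\theta r$, so the solution stays inside the cube up to time $1$.
The curves $\Phi(\tau(t))$ and $z_t$ have the same initial point and the same velocity,
so they coincide.
\end{proof}

\begin{proposition}[Horizontal Comparison Principle]\label{prop:compare}
Let $U\subset G$ be open and $0<\rho\le R$. Let $(\Xi,\pi)$ be a finite measure space,
and let $z_t:\Xi\to G$, $t\in[0,1]$, be measurable maps so that:
\begin{enumerate}
\item[(a)] $(z_t)_\sharp\pi\le M\mm$ for every $t$.
\item[(b)] $B_\rho(z_t)\subset U$ for every $t$, $\pi$-a.e.
\item[(c)] $\pi$-a.e., the curve $t\mapsto z_t$ is Lipschitz in coordinates and
$Dz\in L\K_R$ for a.e.\ $t$.
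\end{enumerate}
Then for every locally Lipschitz $f:U\to\R$,
\[
\|f(z_1)-f(z_0)\|_{L^p(\pi)}\le
\Big(4\rho+(8Q)^{3s}L\Big(\frac R\rho\Big)^{s-1}\Big)M^{1/p}\,\|\nabla f\|_{L^p(U)} .
\]
\end{proposition}

\begin{proof}
On the closed set $A=\{z:B_\rho(z)\subset U\}$, define
\[
\omega(z):=\frac1{\mm(B_\rho)}\int_{B_\rho(z)}|f(w)-f(z)|\,\mm(dw) .
\]
By \eqref{eq:translate} and Minkowski's inequality,
$\|\omega\|_{L^p(A)}\le\rho\|\nabla f\|_{L^p(U)}$. Suppose that $z,z'\in A$ and
$\dd(z,z')\le\frac\rho{2Q}$. The ball of radius $(1-\frac1{2Q})\rho$ around $z$ lies in
both $B_\rho(z)$ and $B_\rho(z')$, and by \eqref{eq:half} it carries at least half of
their measure. Averaging $|f(z)-f(w)|+|f(w)-f(z')|$ over $w$ in this ball gives
\begin{equation}\label{eq:jump}
|f(z)-f(z')|\le2\omega(z)+2\omega(z') .
\end{equation}

Let $r=\frac\rho{6nQ}$, and let $J$ be the least integer larger than
\[
L\Big(\frac{2R}r\Big)^{s-1}\frac{4n(32n)^{s-1}}r
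=\frac{24n^2QL}\rho\Big(\frac{384n^2QR}\rho\Big)^{s-1} .
\]
By (c) and Lemmas \ref{lem:K} and \ref{lem:box}, we have
$\dd(z_{j/J},z_{(j+1)/J})\le3nr=\frac\rho{2Q}$ for $0\le j<J$. So \eqref{eq:jump}, (a)
and (b) yield
\[
\|f(z_{(j+1)/J})-f(z_{j/J})\|_{L^p(\pi)}\le4\rho M^{1/p}\|\nabla f\|_{L^p(U)} .
\]
Sum over $j$. Since $384n^2Q\le(8Q)^3$, we have
$4\rho J\le4\rho+(8Q)^{3s}L(R/\rho)^{s-1}$.
\end{proof}

\section{Interpolation by dilations}\label{sec:interp}

We now verify hypotheses (c) and (a) for the curves $\delta_a(x)\delta_b(y)$.
Hypothesis (b) will come from the inequality $|\delta_a(x)\delta_b(y)|\le a|x|+b|y|$.

\subsection{Velocity}

\begin{lemma}\label{lem:velocity}
Let $x,y\in G$, and let $a,b$ be non-negative Lipschitz functions of $t$. Then, for
a.e.\ $t$,
\[
D\big(\delta_a(x)\delta_b(y)\big)\in\big(|a'||x|+|b'||y|\big)\,\K_{a|x|+b|y|} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:leibniz} and the first inclusion of Lemma \ref{lem:K}, it is enough to
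show that $t\mapsto\delta_tx$ has velocity in $|x|\K_{t|x|}$ for $t\ge0$. Let
$x'=\exp(X_1)\cdots\exp(X_q)$ with $X_i\in V_1$ and $\sum\|X_i\|\le|x|$. The velocity of
$\delta_tx'=\exp(tX_1)\cdots\exp(tX_q)$ is $\sum_i\Ad(h_i^{-1})X_i$, where $h_i$ is the
product of the last $q-i$ factors. As $|h_i|\le t|x|$, this belongs to $|x|\K_{t|x|}$.
Such points $x'$ accumulate at $x$, as is seen by replacing the velocity of a geodesic
by its averages over short intervals. The velocity of $\delta_tx'$ is continuous in
$x'$, and the claim follows.
\end{proof}

\subsection{Density}

The next statement is a transport form of the Brunn--Minkowski inequality
$\mm(AB)^{1/n}\ge\mm(A)^{1/n}+\mm(B)^{1/n}$ for nilpotent groups, which is due to
Leonardi--Masnou \cite{LM} on $\He^d$; see \cite{Bobkov,Pozuelo} for the general case.
The proof is Knothe's argument \cite{Knothe}.

\begin{proposition}\label{prop:knothe}
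Let $A_0,A_1\subset G$ be bounded Borel sets of equal positive measure. There is a
measure $\pi$ on $G\times G$ with marginals $\mm|_{A_0}$ and $\mm|_{A_1}$ so that for
all $a,b\ge0$ with $a+b>0$, the image of $\pi$ under
$(x,y)\mapsto\delta_a(x)\delta_b(y)$ has density at most
\[
\big(a^{Q/n}+b^{Q/n}\big)^{-n}\le\frac{2^{Q-n}}{(a+b)^Q} .
\]
\end{proposition}

\begin{proof}
The displayed inequality is the convexity of $t\mapsto t^{Q/n}$. Let $I$ be a closed
coordinate box containing the closures of $A_0$ and $A_1$ in its interior. We first
replace the indicator functions by smooth $\varrho_0,\varrho_1:I\to(0,1]$ with equal
integrals. The Knothe map $T:I\to I$ from $\varrho_0\mm$ to $\varrho_1\mm$ is a
diffeomorphism. Its component $T_i$ depends only on $x_1,\dots,x_i$, it satisfies
$\partial_iT_i>0$, and $\prod_i\partial_iT_i=\varrho_0/\varrho_1(T)$.

By \eqref{eq:law}, the $i$-th component of $Z(x)=\delta_a(x)\delta_b(Tx)$ is
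$a^{w_i}x_i+b^{w_i}T_i(x)$ plus a function of $x_1,\dots,x_{i-1}$. Hence $Z$ is
injective. Superadditivity of the geometric mean and $\varrho_0,\varrho_1\le1$ show that
its Jacobian determinant $J_Z$ satisfies
\[
J_Z^{1/n}=\prod_i\big(a^{w_i}+b^{w_i}\partial_iT_i\big)^{1/n}
\ge a^{Q/n}+b^{Q/n}\Big(\frac{\varrho_0}{\varrho_1(T)}\Big)^{1/n}
\ge\big(a^{Q/n}+b^{Q/n}\big)\varrho_0^{1/n} .
\]
So the coupling $(\mathrm{Id},T)_\sharp(\varrho_0\mm)$ obeys the required bound for all
$a,b$.

Now take $\varrho_i=(1-\eps)1_{A_i}*\varphi_\eps+\eps$, where $\varphi_\eps$ is a
Euclidean mollifier, and let $\pi$ be a weak limit point of the couplings as
$\eps\to0$. Upper bounds on densities are preserved under weak convergence.
\end{proof}

\section{Estimating $C_p(G,\alpha)$ from below}\label{sec:model}

\subsection{A general bound}

\begin{lemma}\label{lem:lower}
For all $G$, $p$ and $\alpha$, we have $C_p(G,\alpha)\ge\frac1{32Q}$.
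\end{lemma}

\begin{proof}
Let $\ell$ be a functional of norm one on $V_1$, regarded as a $1$-Lipschitz
homomorphism $G\to\R$. Choose a unit vector $X\in V_1$ with $\ell(X)=1$, and put
$t=\frac1{2Q}$. The map $x\mapsto\delta_{1-t}(x)\exp(tX)$ sends $B_1\cap\{\ell\ge0\}$
into $B_1\cap\{\ell\ge t\}$. By \eqref{eq:half} and the symmetry $\delta_{-1}$, each of
the sets $B_1\cap\{\pm\ell\ge t\}$ has measure at least $\mm(B_1)/4$. Let
\[
f(x)=\max\big(-1,\min(1,\ell(x)/t)\big)\cdot\big(1-(|x|-1)_+/t\big)_+ .
\]
Then $\int_{B_1}|f-c|^p\,\mm\ge\mm(B_1)/4$ for every $c$. On the other hand,
$|\nabla f|\le4Q$, and $f$ vanishes outside $B_{1+t}$, which has measure at most
$2\mm(B_1)$.
\end{proof}

\subsection{The model groups}

Let $G_{s,l}$ be the space of pairs $(\xi,y)$, where $\xi\in\R$ and $y$ is a matrix with
rows $y_0,\dots,y_{s-1}\in\R^l$, with the product
\[
(\xi,y)(\xi',y')=\Big(\xi+\xi',\ \Big(y_j+\sum_{i\le j}\binom ji\xi^{j-i}y_i'\Big)_j\Big).
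\]
This is the group of $(s-1)$-jets of maps $\R\to\R^l$. Its first layer is spanned by
$\partial_\xi$ and the fields $\sum_j\xi^j\partial_{y_{j,i}}$, $1\le i\le l$, which we
declare orthonormal. The coordinate $\xi$ has weight $1$ and $y_j$ has weight $j+1$.
Lebesgue measure is a Haar measure, and
\begin{equation}\label{eq:Qn}
Q-1=\frac{s(s+1)}2\,l,\qquad Q-n=\frac{s(s-1)}2\,l .
\end{equation}
We will see that for large $l$ the unit ball has an exponentially narrow neck along
$\{\xi=0\}$.

Put $v(\xi)=(1,\xi,\dots,\xi^{s-1})^T$. A horizontal curve from the origin,
parametrized on $[0,1]$, is given by $\varphi\in H^1([0,1])$ with $\varphi(0)=0$ and by
$u\in L^2([0,1],\R^l)$. It ends at $\big(\varphi(1),\int_0^1v(\varphi)u^T\,dt\big)$, and
its energy is $\|\dot\varphi\|_2^2+\|u\|_2^2$. Let $H_\alpha$ be the set of such
$\varphi$ with $\|\dot\varphi\|_2\le\alpha$, and define the $s\times s$ matrices
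\[
\Gamma(\varphi):=\int_0^1v(\varphi)v(\varphi)^T\,dt,\qquad
\Sigma_\alpha(\varphi):=\big(\alpha^2-\|\dot\varphi\|_2^2\big)\Gamma(\varphi).
\]
For a positive semi-definite $\Sigma$, consider the ellipsoid
$E(\Sigma)=\{\Sigma^{1/2}W:W\in\R^{s\times l},\ \|W\|_{HS}\le1\}$. It increases with
$\Sigma$, and has volume $\omega_{sl}(\det\Sigma)^{l/2}$, where $\omega_{sl}$ is the
volume of the Euclidean unit ball of $\R^{sl}$. For fixed $\varphi$ the endpoint is
linear in $u$, and therefore
\begin{equation}\label{eq:ball}
\overline{B_\alpha}=\bigcup_{\varphi\in H_\alpha}\{\varphi(1)\}\times E(\Sigma_\alpha(\varphi)) .
\end{equation}
The set $H_\alpha$ is compact in the uniform topology, and $\det\Sigma_\alpha$ is upper
semi-continuous on it. So $\Psi:=\max_{H_1}\det\Sigma_1$ is attained. It is positive
and does not depend on $l$.

\begin{lemma}\label{lem:loop}
If $\varphi\in H_\alpha$ and $\varphi(1)=0$, then
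$\det\Sigma_\alpha(\varphi)\le\Psi_\alpha:=2^{-s(s-1)}\alpha^{s(s+1)}\Psi$.
\end{lemma}

\begin{proof}
The Andr\'eief and Vandermonde formulas give
\[
\det\Gamma(\varphi)=\frac1{s!}\int_{[0,1]^s}\prod_{i<j}\big(\varphi(t_i)-\varphi(t_j)\big)^2\,dt .
\]
Thus $\det\Gamma$ is unchanged by rearranging $\varphi$ or adding a constant, and is
homogeneous of degree $s(s-1)$. Let $\varphi^*$ be the non-decreasing rearrangement of
$\varphi$ on $[0,1]$. Since $\varphi(0)=\varphi(1)$, we may view $\varphi$ as a function
on the circle, where its symmetric rearrangement is $\varphi^*(2\min(t,1-t))$. By the
P\'olya--Szeg\H{o} inequality, symmetric rearrangement on the circle does not increase
the Dirichlet energy \cite{Baernstein}. This says that
$2\|\dot\varphi^*\|_2\le\|\dot\varphi\|_2$. Hence
$\psi=\frac2\alpha(\varphi^*-\varphi^*(0))$ belongs to $H_1$, and
\[
\Psi\ge\det\Sigma_1(\psi)\ge\alpha^{-2s}(2/\alpha)^{s(s-1)}\det\Sigma_\alpha(\varphi).\qedhere
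\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In view of Lemma \ref{lem:lower}, it remains to show that
$C_p^p\ge e^{-o(Q)}2^{Q-n}\alpha^{-Q}$. Fix $\eps\in(0,1)$. The numbers $\tau_0$, $\eta$
and $J$ chosen below are independent of $l$.

Let $\varphi_*\in H_1$ attain $\Psi$. Then $\|\dot\varphi_*\|_2<1$, and
$\varphi_*(1)\neq0$ by Lemma \ref{lem:loop} with $\alpha=1$. We may assume that
$\varphi_*(1)>0$. There is $\tau_0>0$ so that for $0\le\tau\le\tau_0$, the function
$\varphi_*(t)+\tau t$ lies in $H_1$ and has $\det\Sigma_1\ge(1-\eps)\Psi$. By
\eqref{eq:ball} and the symmetry $\varphi\mapsto-\varphi$, for all
$0<\eta\le\varphi_*(1)$,
\begin{equation}\label{eq:bulk}
\mm\big(B_1\cap\{\pm\xi\ge\eta\}\big)\ge\tau_0\,\omega_{sl}\big((1-\eps)\Psi\big)^{l/2} .
\end{equation}

By Lemma \ref{lem:loop} and upper semi-continuity, we may fix such an $\eta$ so that
$\det\Sigma_\alpha(\varphi)\le(1+\eps/2)\Psi_\alpha$ whenever $\varphi\in H_\alpha$ and
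$|\varphi(1)|\le\eta$. The closure of this family of matrices is compact. Each of its
elements is strictly dominated by a positive definite matrix of determinant less than
$(1+\eps)\Psi_\alpha$, and by compactness finitely many such matrices, say $J$, dominate
the whole family. Hence \eqref{eq:ball} gives
\begin{equation}\label{eq:neck}
\mm\big(B_\alpha\cap\{|\xi|\le\eta\}\big)\le2\eta J\,\omega_{sl}\big((1+\eps)\Psi_\alpha\big)^{l/2} .
\end{equation}

Test \eqref{eq:PI} with $f=\max(-1,\min(1,\xi/\eta))$, for which
$|\nabla f|\le\eta^{-1}1_{\{|\xi|\le\eta\}}$. For every $c$, we have $|f-c|\ge1$ on one
of the two sets in \eqref{eq:bulk}. Combining \eqref{eq:bulk}, \eqref{eq:neck} and
\eqref{eq:Qn},
\[
C_p(G_{s,l},\alpha)^p\ge\frac{\tau_0\eta^{p-1}}{2J}\Big(\frac{1-\eps}{1+\eps}\Big)^{l/2}
\,2^{Q-n}\alpha^{1-Q} .
\]
Since $\eps$ was arbitrary, the assertion follows.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

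Throughout, $f$ is bounded and locally Lipschitz on $B_\alpha$, and we apply
Proposition \ref{prop:compare} with $U=B_\alpha$ unless stated otherwise. Note that
$Q\ge4$, since $s\ge2$.

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Let $c$ be a median of $f$ on $B_1$. Split $B_1$ into Borel sets $A_0,A_1$ of equal
measure, with $f\le c$ on $A_0$ and $f\ge c$ on $A_1$. For the coupling $\pi$ of
Proposition \ref{prop:knothe},
\[
\int_{B_1}|f-c|^p\,\mm=\int\big((c-f(x))^p+(f(y)-c)^p\big)\,d\pi\le\int|f(y)-f(x)|^p\,d\pi .
\]
Put $\rho=\frac{\alpha-1}{2Q}$ and $\beta=\alpha-\rho>1$. Let $(a(t),b(t))$,
$t\in[0,1]$, run through the broken line
\[
(1,0)\to(\beta,0)\to(0,\beta)\to(0,1)
\]
with $|a'|+|b'|$ constant. This constant is $4\beta-2\le6$. The curve
$z_t=\delta_{a(t)}(x)\delta_{b(t)}(y)$ joins $x$ to $y$ inside $B_\beta$, so (b) holds.
By Lemma \ref{lem:velocity}, (c) holds with $L=6$ and $R=2$.

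The density of $(z_t)_\sharp\pi$ is at most $1$ on the first and last segments, and at
most $2^{Q-n}\beta^{-Q}$ on the middle one. As $\beta\ge(1-\frac1{2Q})\alpha$, it
follows from \eqref{eq:half} that (a) holds with $M=2\max(1,2^{Q-n}\alpha^{-Q})$.
Proposition \ref{prop:compare} concludes the proof, because
\[
2\Big(4\rho+6(8Q)^{3s}\Big(\frac{4Q}{\alpha-1}\Big)^{s-1}\Big)\le\frac{(8Q)^{4s}}{(\alpha-1)^{s-1}} .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:hull}
The same proof applies to any Borel set $\Omega\subset B_R$ of positive measure, using
only the segment $(1,0)\to(0,1)$. Let $\rho\le R$, and let $U$ be the open
$\rho$-neighbourhood of the hull
$\{\delta_{1-t}(x)\delta_t(y):x,y\in\Omega,\ t\in[0,1]\}$. Then
\[
\inf_c\|f-c\|_{L^p(\Omega)}\le\big(4\rho+2R(8Q)^{3s}(R/\rho)^{s-1}\big)\,2^{(Q-n)/p}\,\|\nabla f\|_{L^p(U)} .
\]
\end{remark}

In the tight case the curves start arbitrarily close to the boundary, so $\rho$ has to
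vary with the scale.

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Choose, measurably in $x\in B_1$, a constant-speed geodesic $\gamma^x$ with
$\gamma^x_0=x$ and $\gamma^x_1=e$. Let $\nu$ be the uniform probability measure on
$B_{1-\frac1{2Q}}$, let $\pi=\mm|_{B_1}\otimes\nu$, and set
\[
z_t(x,y):=\gamma^x_t\,\delta_t(y),\qquad t\in[0,1].
\]
Then $z_0=x$, $z_1=y$ and $|z_t|<1-\frac t{2Q}$. By \eqref{eq:leibniz} and Lemmas
\ref{lem:K} and \ref{lem:velocity}, $Dz\in2\K_t$ at time $t$.

For fixed $x$ and $t>0$, the point $z_t$ is uniformly distributed on a ball which is
contained in $B_{2t}(x)$ and has measure at least $\mm(B_t)/2$. So the density of
$(z_t)_\sharp\pi$ is at most $2\mm(B_{2t})/\mm(B_t)=2^{Q+1}$.

For $T=2^{-j}$, $j\ge0$, reparametrize $[T/2,T]$ to $[0,1]$, and apply Proposition
\ref{prop:compare} with $L=R=T$ and $\rho=\frac T{4Q}$. This gives
\[
\|f(z_T)-f(z_{T/2})\|_{L^p(\pi)}\le T\big(1+(8Q)^{3s}(4Q)^{s-1}\big)\,2^{(Q+1)/p}\,\|\nabla f\|_{L^p(B_1)} .
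\]
Sum over $j$, and use that $f(z_T)\to f(x)$ as $T\to0$. We get
$\|f(x)-f(y)\|_{L^p(\pi)}\le(8Q)^{4s}2^{Q/p}\|\nabla f\|_{L^p(B_1)}$. By Jensen's
inequality, the left-hand side is at least $\|f-\int f\,d\nu\|_{L^p(B_1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
The function $\vartheta(x)=1-\min(|x|,1)^Q$ is $Q$-Lipschitz. Under the map
$x\mapsto(\vartheta(x),\delta_{1/|x|}x)$, the measure $\mm|_{B_1}$ becomes the product
of Lebesgue measure on $(0,1)$ and a finite measure on the unit sphere. For $x$ in the
shell $S=\{0<\vartheta\le1/4\}$ and $t\in[0,1]$, let $z_t(x)$ be the positive dilate of
$x$ with $\vartheta(z_t(x))=(1+t)\vartheta(x)$. Then
\begin{equation}\label{eq:shell}
(z_t)_\sharp(\mm|_S)\le\frac1{1+t}\,\mm|_{B_1} .
\end{equation}
Since $|z_t|^Q\ge1/2$, we have $|\frac d{dt}|z_t||\le2\vartheta(x)/Q$. Lemma
\ref{lem:velocity} then shows that $Dz\in\frac{2\vartheta(x)}Q\K_1$.

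Split $S$ into the sets $S_j=\{2^{-j-1}<\vartheta\le2^{-j}\}$, $j\ge2$. Apply
Proposition \ref{prop:compare} with $\pi=\mm|_{S_j}$, $M=R=1$ and
\[
L=\frac{2^{1-j}}Q,\qquad\rho=\frac{2^{-j-2}}Q,\qquad U=U_j:=\{2^{-j-2}<\vartheta<2^{2-j}\}.
\]
Because $s=2$, the main term involves only the ratio $L/\rho=8$, and so
$\|f\circ z_1-f\|_{L^p(S_j)}\le9(8Q)^6\|\nabla f\|_{L^p(U_j)}$. No point lies in more
than four of the sets $U_j\subset B_1$. Together with \eqref{eq:shell} at $t=1$, this
gives for every $c$
\[
\|f-c\|_{L^p(S)}\le2^{-1/p}\|f-c\|_{L^p(B_1)}+36(8Q)^6\|\nabla f\|_{L^p(B_1)} .
\]

It remains to treat $B_1\setminus S=B_{1/\beta}$, where
$\beta=(4/3)^{1/Q}\ge1+\frac1{4Q}$. By part (1), there is $c$ with
\[
\|f-c\|_{L^p(B_1\setminus S)}\le4Q(8Q)^8\,2^{(Q-n)/p}\|\nabla f\|_{L^p(B_1)} .
\]
Add the last two inequalities, and use $1-2^{-1/p}\ge\frac1{2p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (4)]
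Let $\eps=\min(1,\frac{\alpha-2}2)$, let $\nu$ be the uniform probability measure on
$B_{1+\eps}$, and let $\pi=\mm|_{B_1}\otimes\nu$. By \eqref{eq:translate},
\[
\|f(xy)-f(x)\|_{L^p(\pi)}\le(1+\eps)\|\nabla f\|_{L^p(B_\alpha)} .
\]
The curve $z_t=\delta_{1-t}(x)y$ joins $xy$ to $y$ inside $B_{2+\eps}$, and its velocity
lies in $\K_3$. For fixed $x$, the point $z_t$ is uniformly distributed on a ball of
radius $1+\eps$. Hence Proposition \ref{prop:compare} applies with $\rho=\eps$, $L=1$,
$R=3$ and $M=(1+\eps)^{-Q}$. Taking $c=\int f\,d\nu$, we conclude that
\[
C_p(G,\alpha)\le1+\eps+\big(4+(8Q)^{3s}(3/\eps)^{s-1}\big)(1+\eps)^{-Q/p} .
\]
Since $s\le\sqrt{2Q}$, the last term tends to $0$ as $Q\to\infty$, uniformly in $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
We may assume that $\alpha\le2$. Let $\bar x\in V_1$ be the first-layer component of
$x$, so that $\|\bar x\|\le|x|$, and set $F_t(x)=x\exp(t\bar x)$ for $t\ge0$. By
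\eqref{eq:law}, $F_t$ is a bijection of $G$ with Jacobian determinant $(1+t)^{n_1}$. For
$x\in B_1$, the curve $t\mapsto F_t(x)$ is horizontal with speed at most $1$, and
$F_t(x)\in B_{1+t}$. Hence for $0<\eps<\alpha-1$ and every $c$,
\[
\|f-c\|_{L^p(B_1)}\le\int_0^\eps(1+t)^{-n_1/p}dt\;\|\nabla f\|_{L^p(B_\alpha)}
+(1+\eps)^{-n_1/p}\|f-c\|_{L^p(B_{1+\eps})} .
\]
As $1+t\ge e^{t/2}$ on $[0,1]$, it follows that
\begin{equation}\label{eq:inflate}
C_p(G,\alpha)\le\frac{2p}{n_1}+(1+\eps)^{1-n_1/p}\,C_p\Big(G,\frac\alpha{1+\eps}\Big).
\end{equation}

For (1), choose $\eps$ so that $\frac\alpha{1+\eps}=2^{1-1/s}$. Since $Q\le sn$, the
maximum in Theorem \ref{thm:main} (1) then equals $1$. Since $Q\le s^2n_1^s$, the last
factor in \eqref{eq:inflate} is bounded by a polynomial in $n_1$ depending only on $s$.

For (2), choose $1+\eps=\sqrt\alpha$. We have $s\le k+1$, $Q-n\le k^2$ and
$Q\le n_1+k(k+1)$. So the last factor in \eqref{eq:inflate} is bounded by a polynomial
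in $n_1$ depending only on $k$ and $\alpha$.

In both cases, the second term in \eqref{eq:inflate} decays exponentially in $n_1$.
\end{proof}

\section{Comparison with prior results}\label{sec:conclude}

The works closest to ours are \cite{HM} and \cite{Milman}. Both treat an arbitrary set
$\Omega$, with the energy measured on its geodesic hull, and both cover curved spaces.
We treat only Carnot groups, and only balls or the hulls of Remark \ref{rem:hull}. In
low dimensions their constants are also numerically far better than ours, as we made no
attempt to optimize the prefactors. What we gain is that the step, the norm and the
abnormal geodesics are unrestricted, that the ball on the energy side may be smaller
than $B_{2r}$, and that the exponential rate is identified.

The form of the answer parallels that of \cite{Milman}. There, transport along
geodesics produces the factor $2^{N-n}$, where $N$ is the $\MCP$ exponent. Here,
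transport along dilations produces $2^{Q-n}$, which is finite for every Carnot group.
On generalized H-type groups these factors are $4^k$ and $2^k$, respectively.

The classical proofs of the tight inequality \cite{Jerison,HK} pass from a larger ball
to $B_r$ by chaining Whitney balls. This loses a power of the doubling constant $2^Q$,
even on $\He^d$. The proof of Theorem \ref{thm:main} (2) is a continuous version of that
argument, in which Proposition \ref{prop:compare} limits the loss to the first power.
Two further ingredients are borrowed. The inequality
$|\delta_{1-t}(x)\delta_t(y)|\le(1-t)|x|+t|y|$ is familiar from the study of balls of
homogeneous distances \cite{LDNG}. The observation behind \eqref{eq:jump}, that balls
overlap substantially when their centres are very close, is standard in the analysis of
random walks in convex bodies \cite{LS}.

\medskip

Three questions are not settled here. For $s\ge3$, the worst-case tight rate lies
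between the $2^{Q-n}$ of Theorem \ref{thm:sharp} and the $2^Q$ of Theorem
\ref{thm:main} (2), and we do not know its exact value. In step two, we do not know
whether the polynomial factor in the tight inequality can be made independent of the
rank. Finally, at the critical value $\alpha=2$, we do not know whether the dependence
on the step in Corollary \ref{cor:free} can be removed from the bound on
$C_p(G,2)$, that is, whether $\sup_GC_p(G,2)<\infty$.

\end{document}
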